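# Pinning of Friedel oscillations in one dimension at arbitrary repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ground-state Friedel oscillation around an impurity in a Luttinger liquid for every interaction constant $0<g<1$, with no approximation beyond the bosonized model. For any impurity strength, the oscillation becomes that of an open boundary, amplitude included, for spinless as well as spin-½ electrons. For a weak scatterer in a spinless liquid, matching upper and lower bounds show that the relative correction decays as $1/x$ for $g<2/3$ and as $x^{2-2/g}$ for $g>2/3$. We also prove the short-distance laws and show that the envelope is completely monotone.

&nbsp;

Kane and Fisher [1] argued that any impurity cuts a repulsive one-dimensional electron liquid in two at low energies. Perturbative renormalization controls both ends of this flow, but not the region between them. In this Letter we follow the whole crossover in real space, where it governs the envelope of the Friedel oscillation.

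Egger and Grabert [2] wrote this envelope as the open-boundary law $x^{-g}$ [3] times a pinning function $P(x)\le1$. Using a variational approximation, first-order perturbation theory and simulations, they concluded that $P$ saturates, in general below one. Leclair, Lesage and Saleur [4] then solved the case $g=1/2$, where $P\to1$. Lesage and Saleur [5] gave a form-factor expansion for $g\le1/2$, normalized to the assumed open-boundary limit. They also obtained the short-distance exponents from scaling and perturbative arguments, but left the crossover for $g>1/2$ unresolved. Weak to moderate interactions have been treated by approximate renormalization schemes [6]. To our knowledge, neither the limiting amplitude nor the approach to it has been established for general $g$. We obtain both by comparing the problem with a solvable Coulomb gas on a circle.

We start from the spinless model of Ref. [2], with unit plasmon velocity and cutoff $a=1/\omega_c$. The phase $q(\tau)$ at the impurity is a Gaussian field with spectral density $2\pi g\,e^{-a|\omega|}/|\omega|$ and a zero mode uniform modulo $2\pi$. After a shift of $q$ by $\pi$, the impurity contributes the weight $\exp[V\int_{-L}^{L}\cos q\,d\tau]$. The ground state is reached as $L\to\infty$. Let $q(\tau+ix)$ denote the harmonic extension, obtained by multiplying Fourier components by $e^{-x|\omega|}$. Then

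$$
\delta\rho(x)/\rho_0=-(1+2x/a)^{-g}P(x)\cos 2k_Fx,\qquad P(x)=\langle\cos q(ix)\rangle .
$$

We shall prove that for all $0<g<1$ and all $V>0$,

$$
\lim_{x\to\infty}P(x)=1, \tag{1}
$$

$$
(2x+a)^{-g}P(x)=\int_0^\infty e^{-2Ex}\,d\mu(E),\qquad \mu\ge0. \tag{2}
$$

To describe the crossover, put $\lambda=Va^g$, $x_0=\lambda^{-1/(1-g)}$ and $y=x/x_0$. Let $\mathcal P(y)$ be the limit of $P$ along any sequence $Va\to0$ on which it converges for all $y$. Such sequences exist by Eq. (2). Throughout, $c$, $C$ and $K$ are positive constants depending only on $g$. Our main result is that for large $y$

$$
c\,y^{-\gamma}\le 1-\mathcal P(y)\le C\,y^{-\gamma},\qquad \gamma=\min(1,\,2/g-2), \tag{3}
$$

except that at $g=2/3$ the upper bound carries a factor $\ln y$. For $y\to0$ we prove the behavior anticipated in Refs. [2,4,5],

$$
\mathcal P(y)\sim\begin{cases}A\,y^{g},\quad 0<A<\infty, & g<1/2,\\ \sqrt{2y}\,\ln(1/y), & g=1/2,\\ 2^{g-1}B(\tfrac12,g-\tfrac12)\,y^{1-g}, & g>1/2.\end{cases} \tag{4}
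$$

Our first tool is Ginibre's inequality in the form given by Fröhlich and Park [7]. Let a centered Gaussian field be weighted by the exponential of a positive combination of cosines of linear functionals. Then any two such cosines have nonnegative covariance. The uniform zero mode is included as a limit of Gaussian ones.

It follows that *the average of any cosine increases with the local barrier height* $V(\tau)$. The limit $L\to\infty$ therefore exists and is translation invariant. Cosine averages are at least their free values, and variances are at most their free values.

Expanding in $V$ gives a gas of configurations $X$ of $n$ charges $e_j=\pm1$ at times $\tau_j$, with weight

$$
W(X)=\prod_{i<j}d_{ij}^{\,2ge_ie_j},\qquad d_{ij}^2=(\tau_i-\tau_j)^2+a^2 .
$$

Each charge is integrated with $d\sigma=\frac\lambda2\sum_{e}d\tau$, and $Z_Q$ denotes the grand partition function at total charge $Q$. Then $P=(2x+a)^gZ_\bullet/Z_0$. Here $Z_\bullet$ describes a gas of charge one in the presence of a probe of charge $-1$, with $d_{\bullet j}^2=\tau_j^2+(x+a)^2$.

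These regularized distances are *Euclidean*. To see this, give each charge a private orthogonal coordinate $a/\sqrt2$, and place the probe at height $[(x+a)^2-a^2/2]^{1/2}$ in one further direction.

Equation (2) follows at once. A probe at $z=\tau+i(x+a)$ contributes the factor $|f(z)|^2$, where $f(z)=\prod_j(z-\tau_j)^{-ge_j}$. Replacing this factor by $f(z)\overline{f(z')}$ in $Z_\bullet/Z_0$ defines a positive semidefinite kernel, holomorphic in $z$ and $\bar z'$. Its diagonal is bounded by $a^{-g}$, and hence so is the kernel. By Montel's theorem it has a limit point as $L\to\infty$.

In this limit, the derivative $\partial_z+\partial_{\bar z'}$ of the kernel vanishes on the diagonal by translation invariance, so it vanishes identically. The kernel thus depends only on $z-\bar z'$. If $\mathcal E(x)$ is the left side of Eq. (2), all matrices $\mathcal E((x_i+x_j)/2)$ are therefore positive semidefinite. A continuous function with this property is the two-sided Laplace transform of a positive measure [8]. Boundedness confines the measure to $E\ge0$.

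Next we need control of short distances, uniformly in $a$ and $L$. We use the flow equation of Brydges and Kennedy [9]. Finite-volume renormalization for all $g<1$ was achieved by a different method in Ref. [10].

Consider any gas on a line or circle, with density of $\sigma$ at most $\Lambda$. Assume that its $d_{ij}$ are Euclidean and no smaller than the unregularized distances. Let $U_\ell$ be the connected (Ursell) parts of the short-range weight

$$
W_\ell(X)=\prod_{i<j}\left[d_{ij}^2/(d_{ij}^2+\ell^2)\right]^{ge_ie_j}.
$$

With $D=\max d_{ij}$, put $m_\ell(X)=(1+D/\ell)^g$ for charged $X$ and $m_\ell(X)=(D/\ell)^g$ for neutral $X$. We claim that, with one particle held fixed,

$$
\int |U_\ell(X)|\,m_\ell(X)\,d\sigma^{n-1}\le n^{n-2}(K\Lambda\ell)^{n-1}. \tag{5}
$$

The fixed particle may be the probe.

To prove this, define $\kappa_s(Y,Y')=\sum_{i\in Y,\,j\in Y'}e_ie_j\,s^2/(s^2+d_{ij}^2)$, with $d_{ii}=0$. Then $s\partial_s\ln W_s=g[n-\kappa_s(X,X)]$. Taking connected parts and integrating gives, for $n\ge2$,

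$$
U_\ell(X)=-g\int_0^\ell\frac{ds}{s}\,\frac{W_\ell(X)}{W_s(X)}\sum_{Y\sqcup Y'=X}\kappa_s(Y,Y')\,U_s(Y)\,U_s(Y'), \tag{6}
$$

where the sum runs over ordered pairs of nonempty subsets.

The Lorentzian is a positive mixture of Gaussians, so $\kappa_s(X,X)\ge0$. For charged $X$ we also have $\kappa_s(X,X)\ge1-n^2D^2/s^2$. Hence $W_\ell/W_s\le(\ell/s)^{gn}$, with an additional factor $\min\{1,2[(s+nD)/\ell]^g\}$ if $X$ is charged. Treating $D<\ell$ and $D\ge\ell$ separately, we find for every $X$

$$
\frac{W_\ell}{W_s}\,m_\ell\le(1+D/s)^g\,\min\left\{(\ell/s)^{gn},\ 4n\,(\ell/s)^{g(n-1)}\right\}. \tag{7}
$$

Furthermore,

$$
(1+D/s)^g\,|\kappa_s(Y,Y')|\le C\,m_s(Y)\,m_s(Y')\sum_{i\in Y,\,j\in Y'}(1+d_{ij}/s)^{g-2}. \tag{8}
$$

This follows from $D\le D_Y+D_{Y'}+d_{ij}$, unless one of the two clusters is neutral with diameter below $s$. For each such cluster, subtract the value of the Lorentzian at one of its particles. The $k$th derivatives of the Lorentzian are bounded by $Cs^{-k}$ times itself, and it changes by a bounded factor over distances of order $s$. The subtraction therefore gains a factor $CD_Y/s\le Cm_s(Y)$, as required.

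Now insert Eqs. (7) and (8) into Eq. (6), and assume Eq. (5) for fewer than $n$ particles. The case $n=1$ is trivial. Since $g<1$, integration over particle $j$ gives $C\Lambda s$. The sum over splittings and over $i,j$ gives

$$
\sum_k\binom nk k^{k-1}(n-k)^{n-k-1}=2(n-1)n^{n-2}.
$$

The remaining integral of $s^{n-2}$ times the minimum in Eq. (7) is at most $C\ell^{n-1}/(n-1)$. Here one uses the first entry for $n>2/(1-g)$ and the second otherwise. The induction closes for large enough $K$.

Cluster sums thus converge geometrically when $\eta=\Lambda\ell^{1-g}$ is small. The remaining factor $W/W_\ell$ is a Gaussian average. If the variables $\varphi_i$ have covariance $-g\ln(d_{ij}^2+\ell^2)$ and a uniform zero mode, and $\varphi(X)=\sum_ie_i\varphi_i$, then $\ell^{-gn}\,\mathbb E\,e^{i\varphi(X)}$ equals $W/W_\ell$ for neutral $X$ and zero otherwise.

A first consequence is independence of the regularization. Consider a sequence of gases on the unit circle whose $d_{ij}$ tend uniformly to the chord lengths. Suppose their Euclidean positions lie on spheres of radius tending to one, and their fugacity for each sign tends boundedly and almost everywhere to $u\,d\theta/2\pi$. Then

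$$
Z_1/Z_0\to R(u), \tag{9}
$$

with a limit that does not depend on the sequence.

Indeed, fix $\ell$ with $\eta$ small. The functions $U_\ell m_\ell$ converge in $L^1$, by induction in Eq. (6). At fixed $s$ the integrand is a product of two $L^1$-convergent functions and a bounded, pointwise convergent factor, and the $s$ integral is dominated as above.

Write $Z_0$ as the Gaussian average of the exponentiated cluster sum. Do the same for $Z_1$, with a charge $-1$ at the center of the sphere coupled through $\varphi$ only. This charge merely contributes a convergent constant. In each neutral cluster replace $e^{i\varphi(X)}$ by $e^{i\varphi(X)}-1$, which removes a factor common to $Z_0$ and $Z_1$. The $L^p$ norm of this difference is at most $C\sqrt p\,n\,m_\ell(X)$.

By Hölder's inequality, the term with $p$ clusters is then bounded by $(C_u\sqrt p)^p/p!$. Both series therefore converge term by term, to expressions involving only chord lengths. The limit of the reduced $Z_0$ is the average of a real exponential and is positive. This proves Eq. (9).

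We can now bound $P$ from below. Put $x_a=x+a$ and invert space about the probe, with squared radius $2x_a$. The new distances $d'_{ij}=2x_ad_{ij}/(d_{\bullet i}d_{\bullet j})$ are again Euclidean, and the hyperplane containing the charges becomes a sphere. With $e^{i\theta}=(\tau-ix_a)/(\tau+ix_a)$ we have $d\tau=(d_\bullet^2/2x_a)\,d\theta$, and $d'^2_{ij}$ exceeds the squared chord by at most $4a^2/x_a^2$. Using $\sum_{j\ne i}e_j=Q-e_i$, one finds

$$
P(x)=\left(\frac{2x+a}{2x_a}\right)^g\frac{Z_1'}{Z_0'},
$$

where the primed gas has fugacity $\frac\lambda2(d_\bullet^2/2x_a)^{1-g}d\theta\ge\frac\lambda2(x/2)^{1-g}d\theta$.

By Ginibre's inequality we may lower $V(\tau)$ until this fugacity equals $u\,d\theta/2\pi$ for $|\tau|<L$, with any $u\le\pi(y/2)^{1-g}$. Letting $a/x\to0$ and $L/x\to\infty$, Eq. (9) gives

$$
\liminf_{x\to\infty}P(x)\ge\sup_uR(u),\qquad \mathcal P(y)\ge R\big(\pi(y/2)^{1-g}\big). \tag{10}
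$$

To estimate $R$ we are free to choose the regularization. We put the two species on parallel circles a distance $2\sinh(\epsilon/2)$ apart. Opposite charges then interact through $r^g|1-rz\bar z'|^{-2g}$, with $r=e^{-\epsilon}$. Following Fendley, Lesage and Saleur [11], we expand in Jack polynomials $J_\alpha$ of parameter $1/g$. They obey [12]

$$
\prod_{i,j}(1-z_iz_j')^{-g}=\sum_\alpha b_\alpha J_\alpha(z)J_\alpha(z'),
$$

$$
\frac{b_\alpha}{n!}\int\prod_{i=1}^n\frac{d\theta_i}{2\pi}\prod_{i<j}|z_i-z_j|^{2g}\,J_\alpha\overline{J_{\alpha'}}=\delta_{\alpha\alpha'}\prod_{i=1}^nw\big(\alpha_i+g(n-i)\big),
$$

where $\alpha$ is a partition with at most $n$ parts and $w(t)=\Gamma(t+g)/[\Gamma(g)\Gamma(t+1)]$.

Let $v(t)=u\,e^{-\epsilon(t+g/2)}w(t)$. The numbers $\alpha_i+g(n-i)$ form an increasing sequence $t_1,\dots,t_n$. For $n$ negative and $n+Q$ positive charges, the factor $r^{2|\alpha|+gn(n+Q)}$ is exactly absorbed by the exponentials in $v$. We obtain $Z_0=F(0)$ and $Z_1=uG(0)$, with

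$$
F(t)=\sum\prod_iv(t_i)^2,\qquad G(t)=\sum\prod_iv(t_i)\,v(t_i+g).
$$

The sums run over all finite sequences, including the empty one, with $t_1\in t+\mathbb N_0$ and $t_{i+1}-t_i\in g+\mathbb N_0$. Both converge and tend to one as $t\to\infty$. Separating the sequences with $t_1=t$ gives

$$
F(t)=F(t+1)+v(t)^2F(t+g),\qquad G(t)=G(t+1)+v(t)v(t+g)\,G(t+g).
$$

The first recursion allows us to define an angle $\vartheta(t)\in(0,\pi/2)$ by

$$
\sin^2\vartheta(t)=F(t+1)/F(t),\qquad \cos^2\vartheta(t)=v(t)^2F(t+g)/F(t).
$$

For $\Phi(t)=G(t)/\sqrt{F(t)F(t+g)}$, the second recursion becomes

$$
\Phi(t)=\sin\vartheta(t)\sin\vartheta(t+g)\,\Phi(t+1)+\cos\vartheta(t)\cos\vartheta(t+g)\,\Phi(t+g).
$$

The two coefficients add up to $\cos\delta(t)$, where $\delta(t)=\vartheta(t+g)-\vartheta(t)$. We iterate, and use $\Phi(\infty)=1$ and $Z_1/Z_0=e^{\epsilon g/2}\cos\vartheta(0)\,\Phi(0)$. This gives

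$$
1-\frac{Z_1}{Z_0}\le\frac12\vartheta(0)^2+\frac12\sup\sum_k\delta(t_k)^2, \tag{11}
$$

where the supremum is over walks $t_k$ starting at zero with steps $1$ or $g$.

The angles are controlled by convexity. The Beta integral shows that $w$ is log-convex. So is $F$, being a sum of products of log-convex functions. Hence $\vartheta$ increases, and $\sum_k\delta(t_k)\le\pi/2$. Convexity also gives $\sin^{2g}\vartheta(t+g)\le F(t+1+g)/F(t+1)\le v(t+1)^{-2}$. For $u=\pi(y/2)^{1-g}$, $y\ge2$ and $\epsilon\le1/y$, the bound $w(t+1)\ge c(t+1)^{g-1}$ then yields

$$
\sin^2\vartheta(t+g)\le C\min\{1,[(t+1)/y]^{\nu}\},\qquad \nu=2/g-2 .
$$

Next, the definition of $\vartheta$ implies

$$
\frac{\sin\vartheta(t+g)}{\sin\vartheta(t)}\,\frac{\cos\vartheta(t)}{\cos\vartheta(t+1)}=\frac{v(t)}{v(t+1)}=e^\epsilon\,\frac{t+1}{t+g}.
$$

The left side is at least $\tan\vartheta(t+g)/\tan\vartheta(t)$. Since $d\vartheta=\sin\vartheta\cos\vartheta\,d\ln\tan\vartheta$, we get $\delta(t)\le\epsilon+\sin\vartheta(t+g)/(t+g)$. Therefore $\delta^2\le2\epsilon\delta+\sin^2\vartheta(t+g)/(t+g)^2$. Inserting this into Eq. (11) and letting $\epsilon\to0$, we find

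$$
1-R\le C\,y^{-\nu}\sum_{j\le y}j^{\nu-2}+C\sum_{j>y}j^{-2}. \tag{12}
$$

The right side is of order $y^{-\nu}$ for $\nu<1$, $y^{-1}\ln y$ for $\nu=1$, and $y^{-1}$ for $\nu>1$. Together with Eq. (10), this proves Eq. (1) and the upper bound in Eq. (3).

It remains to show that $P$ approaches one no faster. Return to the line and choose $\ell\propto x_0$ such that $\eta=\lambda\ell^{1-g}$ is a small constant. Take $a\le\ell$ and put $b=\sqrt{a^2+\ell^2}$. Split $q$ into a field $\varphi$ with cutoff $b$ and an independent Gaussian remainder. Integrating out the remainder leaves the weight $e^{\mathcal V(\varphi)}$, with

$$
\mathcal V=\int d\Pi(X)\cos\varphi(X),\qquad d\Pi=\sum_n\frac{b^{-gn}}{n!}\,U_\ell\,d\sigma^n .
$$

The probe interacts with the gas exactly as $e^{-i\varphi(ix')}$ does, where $x'=x+a-b$. With $\tilde P(x')=\langle\cos\varphi(ix')\rangle$, we thus have for $x\ge\ell$

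$$
P(x)=\left(\frac{2x+a}{2x'+b}\right)^g\tilde P(x'),\qquad |P(x)-\tilde P(x')|\le\ell/x. \tag{13}
$$

We will shift $\varphi$ by a function $h$. Let $\|\cdot\|$ denote either the absolute value or the distance to $2\pi\mathbb Z$. Suppose that $\|h\|+\ell|h'|\le\chi$, where $\chi(\tau)$ changes by a bounded factor over times $\ell$. Then $\|h(X)\|^2\le Cn\,m_\ell(X)\sum_i\chi(\tau_i)^2$. This uses $h'$ for neutral clusters with $D<\ell$, and $m_\ell\ge1$ otherwise. By Eq. (5), uniformly in $a$ and $L$,

$$
\int|d\Pi|\,\|h(X)\|^2\le\frac{C\eta}{\ell}\int\chi^2d\tau. \tag{14}
$$

The Gaussian cost of the shift is $\frac12(h,h)$, where $(h,h)=\int\frac{d\omega}{2\pi}\frac{|\omega|e^{b|\omega|}}{2\pi g}|\hat h|^2$.

First take $h=x^2/(x^2+\tau^2)$. Then $(h,h)\le C$, and its harmonic extension satisfies $h(ix')\ge1/2$. With $S=(h,\varphi)-\partial_h\mathcal V$, Gaussian integration by parts gives

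$$
h(ix')\,\tilde P=\langle S\sin\varphi(ix')\rangle,\qquad \langle S^2\rangle=(h,h)-\langle\partial_h^2\mathcal V\rangle\le C+C\eta x/\ell .
$$

The Cauchy–Schwarz inequality and $\sin^2\le2(1-\cos)$ yield $1-\tilde P\ge\tilde P^2/(8\langle S^2\rangle)$. If $\eta$ is chosen small enough, $1-\tilde P\ge2\ell/x$ for large $x$. By Eq. (13), $1-P\ge\ell/x$. This is the lower bound in Eq. (3) for $g\le2/3$.

For $g>2/3$ we count tunneling paths, in the spirit of Thouless's energy–entropy argument [13]. Let $M$ be a large constant. Choose $\tau_1\in[-1.1x,-x]$ and $\tau_2\in[x,1.1x]$ on the grid $M\ell\,\mathbb Z$. Let $h(\zeta)$ be twice the angle subtended by $[\tau_1,\tau_2]$ at $\zeta+ib$. This function is harmonic, and on the real axis it describes a kink and an antikink of height $2\pi$. Its Gaussian cost is

$$
\tfrac12(h,h)=g^{-1}\ln[1+(\tau_2-\tau_1)^2/b^2].
$$

Equation (14), with $\chi=C\sum_k(1+|\tau-\tau_k|/\ell)^{-1}$, gives $\int|d\Pi|\,[1-\cos h(X)]\le C$.

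As test points take $ix'$ and all points $H(j+i)$, with $j\in\mathbb Z$ and $H=2^kM\ell\le x$, $k\ge0$, whose real part lies within $2H$ of $\tau_1$ or $\tau_2$. There are at most ten at each height. Let $\Omega$ be the event that $\varphi$ is within $0.1$ of $2\pi\mathbb Z$ at every test point. Its complement has probability at most $C\sum(1-\tilde P)$, summed over the test points.

By Eqs. (10), (12) and (13), this sum is dominated by a geometric series. It is small, uniformly in large $y$, once $M$ is large. Since only finitely many points occur at fixed $y$, we have $\mathrm{Prob}(\Omega)\ge1/2$ for small $a$ and large $L$.

The event $\Omega$ is symmetric under $\varphi\to-\varphi$. We average the shifted weight over this symmetry and use the inequality of arithmetic and geometric means. All terms odd in $\varphi$ cancel, and

$$
\mathrm{Prob}(\Omega+h)\ge\mathrm{Prob}(\Omega)\,e^{-(h,h)/2-\int|d\Pi|[1-\cos h(X)]}\ge c\,(x/\ell)^{-2/g}.
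$$

The events $\Omega+h$ for different pairs are disjoint. Suppose the larger displacement between two pairs is $\Delta=|\tau_1-\tau_1'|$. Take the test point nearest $\tau_1$ at the height $H\in[\Delta,2\Delta)$. It is a test point for both pairs. Seen from this point raised by $b$, the interval between $\tau_1$ and $\tau_1'$ subtends an angle between $0.15$ and $1$. The interval between $\tau_2$ and $\tau_2'$ subtends less than $0.02$. The two shifts therefore differ there by more than $0.2$ modulo $2\pi$.

Finally, $h(ix')\in[3,3.4]$, so $\cos\varphi(ix')<0$ on each of these events. There are at least $c(x/\ell)^2$ of them, and hence $1-\tilde P\ge c(x/\ell)^{2-2/g}$. For $g>2/3$ this dominates the error in Eq. (13), which completes the proof of Eq. (3).

We now turn to $a\ll x\ll\ell$. Here we include the probe in the cluster expansion,

$$
P=\left(\frac{2x+a}{2x''+b}\right)^{g}\sum_{n\ge0}\frac{b^{-gn}}{n!}\int d\sigma^n\,U_\ell(\bullet,X)\,\big\langle\cos[\varphi(X)-\varphi(ix'')]\big\rangle,
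$$

where $x''=\sqrt{x_a^2+\ell^2}-b\le x$. The term $n=0$ is $O(y^g)$. All other clusters have $D\ge x$, so we may insert $(1+D/s)^g(1+x/s)^{-g}\ge1$ into Eq. (6). Using $W_\ell/W_s\le(\ell/s)^{g(n+1)}$ and Eqs. (5) and (8), the $n$th term is bounded by

$$
\int_0^\ell\frac{ds}{s}\left(\frac{x}{x+s}\right)^{g}(C\lambda s^{1-g})^n. \tag{15}
$$

For $g<1/2$ the sum of these bounds is $O(y^g)$. By Eq. (2), $\mathcal P(y)/y^g$ is nonincreasing, and by Eq. (3) it is positive. It therefore has a finite positive limit at $y=0$.

For $g\ge1/2$ the leading term comes from a single charge opposite to the probe, for which $U_\ell=(1+\ell^2/d_\bullet^2)^g-1$. By Ginibre's inequality, the accompanying cosine average lies between $1-C(\tau^2+x^2)/\ell^2$ and $1$. As $a\to0$, this term becomes

$$
\frac\lambda2(2x)^g\int_{-\ell}^{\ell}\frac{d\tau}{(\tau^2+x^2)^g}+O(y^g).
$$

A single charge of the other sign contributes $O(y^g)$. By Eq. (15), the terms with $n\ge2$ sum to $O(y^{1/2})$ for $g=1/2$ and to $o(y^{1-g})$ for $g>1/2$. Evaluating the integral proves Eq. (4).

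As a check, the exact result at $g=1/2$ is $\mathcal P=\sqrt{2z/\pi}\,e^zK_0(z)$ with $z\propto y$ [4,5]. It is proportional to $\sqrt z\ln(1/z)$ at small $z$ and behaves as $1-1/(8z)$ at large $z$, in agreement with Eqs. (3) and (4).

For spin-½ electrons, the impurity term of Ref. [2] is $V\cos q_\rho\cos q_\sigma=\frac V2(\cos q_++\cos q_-)$, with $q_\pm=q_\rho\pm q_\sigma$. Each of $q_\pm$ is a field of the above type with constant $(g_\rho+g_\sigma)/2$. By Ginibre's inequality, dropping $\cos q_\mp$ can only lower $\langle\cos q_\pm(ix)\rangle$. If $g_\rho+g_\sigma<2$, Eq. (1) thus shows that both $q_\pm(ix)$ tend to zero modulo $2\pi$ in probability. The $4k_F$ pinning function $\langle\cos(q_++q_-)\rangle$ therefore tends to one.

The $2k_F$ pinning function is $\langle\cos q_\rho(ix_\rho)\cos q_\sigma(ix_\sigma)\rangle$, where $x_\mu=x/v_\mu$ involves two velocities. It tends to one provided $q_\pm(ix_\sigma)-q_\pm(ix_\rho)\to0$ as real numbers. To verify this, divide the range between $x_\rho$ and $x_\sigma$ into $N$ geometric steps. Each increment has variance at most its free value, which is $O(N^{-2})$. With probability $1-O(1/N)$, all increments are then smaller than $\pi$. Each tends to zero modulo $2\pi$ as $x\to\infty$, and $N$ is arbitrary, so the claim follows. For $g_\sigma=1$ and $g_\rho=g<1$, the laws $x^{-(1+g)/2}$ and $x^{-2g}$ of Ref. [2] hence hold with their open-boundary amplitudes for every $V>0$.

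The function $R$ also clarifies the value $P_\infty<1$ reported in Ref. [2]. At inverse temperature $\beta$, imaginary time is itself a circle, and a probe at $x=\infty$ only fixes the total charge. In the scaling limit, Eq. (9) then gives $P_\infty=R\big(\pi\lambda(\beta/2\pi)^{1-g}\big)$. By Eq. (12), the deficit is a thermal effect which disappears as $\beta\to\infty$.

In summary, an arbitrarily weak impurity pins the Friedel oscillation completely for any repulsion. The approach to complete pinning is governed by fluctuations within one well for $g<2/3$ and by tunneling between wells for $g>2/3$. The exponents in Eq. (3) are those suggested by the leading irrelevant operators at an open boundary [1,14], but we have not assumed that the system flows there. Equations (1) and (2) hold at any cutoff and barrier height, whereas the rates are proved for the weak-scatterer scaling limit. We have not shown that this limit is independent of the sequence, and the logarithm at $g=2/3$ appears only in the upper bound.

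&nbsp;

[1] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[2] R. Egger and H. Grabert, Phys. Rev. Lett. **75**, 3505 (1995); see also cond-mat/9604026.

[3] M. Fabrizio and A. O. Gogolin, Phys. Rev. B **51**, 17827 (1995).

[4] A. Leclair, F. Lesage and H. Saleur, Phys. Rev. B **54**, 13597 (1996).

[5] F. Lesage and H. Saleur, J. Phys. A **30**, L457 (1997); cond-mat/9608112.

[6] K. A. Matveev, D. Yue and L. I. Glazman, Phys. Rev. Lett. **71**, 3351 (1993); S. Andergassen *et al.*, Phys. Rev. B **70**, 075102 (2004).

[7] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y. M. Park, *ibid.* **59**, 235 (1978).

[8] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chap. VI.

[9] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).

[10] H. Lacoin, R. Rhodes and V. Vargas, arXiv:1903.01394.

[11] P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. **79**, 799 (1995). For extensions see P. Fendley and H. Saleur, Phys. Rev. Lett. **75**, 4492 (1995).

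[12] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995), Sec. VI.10.

[13] D. J. Thouless, Phys. Rev. **187**, 732 (1969).

[14] S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992).
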